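# Geography of stable log surfaces of arbitrary index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Noether inequality and a lower bound for the Euler characteristic of stable log surfaces with standard coefficients, without assumptions on the index or on normality. Examples show that both inequalities are sharp, the first one for every geometric genus at least two.

## 1. Introduction

Noether's inequality bounds the geometric genus of a surface of general type by its volume. The compactified moduli spaces also contain reducible surfaces, and the geography of these is quite different. For a connected stable log surface with $\Delta$ reduced and $K_X+\Delta$ Cartier, Liu and Rollenske [LR16] proved
$$p_g(X,\Delta)\le (K_X+\Delta)^2+2,\qquad \chi(\mathcal O_X(-\Delta))\ge -(K_X+\Delta)^2,$$
and they raised the question of a Noether inequality for arbitrary index.

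We remove the Gorenstein hypothesis from both statements. We also allow *standard coefficients*, that is, coefficients $1-1/n$ with $n\in\mathbb N\cup\{\infty\}$. In this generality we find the optimal inequalities.

**Stable log Noether inequality (Theorem 5.1).** *Let $(X,\Delta)$ be a connected stable log surface with standard coefficients. Then*
$$(K_X+\Delta)^2\ \ge\ \frac{3p_g(X,\Delta)-4}{42}.$$
*Equality occurs for every value $p_g\ge2$.*

**Euler characteristic inequality (Theorem 4.1).** *Under the same assumptions*
$$\chi(\mathcal O_X)+\chi(\mathcal O_X(-\lfloor\Delta\rfloor))\ \ge\ -21\,(K_X+\Delta)^2.$$
*Equality occurs for every negative value of the left hand side.*

Both rest on a sharp bound for normal pairs (Theorem 3.1): if the boundary has $m$ components of coefficient one, the volume is at least $(m-2)/21$. This controls the components of $X$ that carry no canonical section and only hold the others together. The starting point is Kollár's idea of combining adjunction with the pseudo-effective threshold of the boundary [Kol94]; see also [AL19, LS26]. To get the sharp constant we follow how the boundary curves come to meet each other in the minimal model program. We then count sections one component at a time, as in [LR16].

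The following was known before.

- **Gorenstein stable surfaces.** Chen [Che18] excluded $K_X^2=p_g-1\ge3$, and Liu and Rollenske [LR26, Prop. 6.1] proved $\chi(\mathcal O_X)\ge1-K_X^2$.
- **Normal stable log surfaces.** The minimal volume for given $p_g>0$ was determined by W. Liu [Liu17], extending [TZ92].
- **General case.** Summing Liu's bounds over the components gives $(K_X+\Delta)^2\ge p_g/143$ for reduced boundary and $(K_X+\Delta)^2\ge p_g/168$ for standard coefficients. He also constructed examples of volume $\frac{25}{84}p_g$, which refute the working hypothesis of [LR16].

Our inequality is sharp for $\Delta=0$ when $p_g=2$. So the least volume of a stable surface with $p_g\ge 2$ is $1/21$. For larger $p_g$ our extremal examples have fractional boundary, and we do not determine the optimal slope for reduced or empty boundary. However, we construct stable surfaces with $K_X^2=(13p_g-21)/105$. This narrows the range for that slope from $[\frac1{143},\frac{25}{84}]$ to $[\frac1{14},\frac{13}{105}]$. We also construct stable surfaces with $\chi(\mathcal O_X)=-5K_X^2$.

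### 1.1. Notations and conventions

Surfaces are complex and projective, and divisors have rational coefficients. A curve is *rational* if its normalisation is $\mathbb P^1$. For the minimal model program (MMP) we refer to [KM98]. We often use the Hodge index theorem in the following form: if $P\not\equiv0$ is nef and $PD=0$, then $D^2\le0$.

## 2. Preliminaries

### 2.1. Stable log surfaces

A *stable log surface* is a connected semi-log-canonical surface pair $(X,\Delta)$ with $K_X+\Delta$ ample. We always assume that its coefficients are standard, and we put $p_g(X,\Delta)=h^0(\omega_X(\lfloor\Delta\rfloor))$.

Let $\bar X$ be the normalisation and $\bar D$ the conductor. The connected components of $(\bar X,\bar D+\bar\Delta)$ are normal stable log surfaces, which we call the *pieces* of $X$. Their volumes add up to $(K_X+\Delta)^2$. Conversely, by [Kol13, Thm. 5.13], pieces can be glued to a stable pair along any involution of the normalisation of $\bar D$ that preserves the different and is generically free.

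### 2.2. Admissible pairs and adjunction

Let $\Theta$ be a divisor with standard coefficients on a smooth curve, with $\deg(K+\Theta)>0$. If $\nu$ of its coefficients equal one, then $\deg(K+\Theta)\ge\epsilon_\nu$, where
$$\epsilon_0=\tfrac1{42},\qquad\epsilon_1=\tfrac16,\qquad\epsilon_2=\tfrac12,\qquad\epsilon_\nu=\nu-2\quad(\nu\ge3).$$
The degree remains positive if all coefficients above $6/7$ are lowered to $6/7$. We call $\Theta$ *hyperbolic* if, in addition, its coefficients are at most $6/7$.

A hyperbolic divisor with $\deg(K+\Theta)<1/20$ has *type $(2,3,7)$*: the curve is $\mathbb P^1$ and the coefficients are $\frac12,\frac23,\frac67$. If raising the coefficient at $x$ to one gives degree less than $1/4$, then $\Theta$ has type $(2,3,7)$ with coefficient $6/7$ at $x$.

Our induction needs the following class of pairs.

**Definition 2.1.** Let $(X,\Delta+C)$ be a normal lc surface pair, where $C=C_1+\dots+C_m$ is a sum of distinct prime divisors. The pair is *admissible* if

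1. $L=K_X+\Delta+C$ is nef and big;
2. the non-zero coefficients of $\Delta$ lie in $[\frac1{12},1]$;
3. on each normalisation $\tilde C_j$ there is a hyperbolic divisor $\Theta_j\le\mathrm{Diff}_{\tilde C_j}(\Delta+C-C_j)$.

We write $v=L^2$ for its volume.

The different of an lc pair with standard coefficients has standard coefficients. So every normal stable log surface is admissible, with $C$ the reduced part of its boundary. A $\mathbb Q$-factorial dlt modification of an admissible pair is admissible, once the exceptional curves are added to $\Delta$. *Until the end of Section 3 we assume that the pair is $\mathbb Q$-factorial and dlt.*

A *contraction* is a birational morphism $X\to X'$ to a normal $\mathbb Q$-factorial surface. We keep the letters $L,\Delta,C_j$ for push-forwards, but $v$ always refers to $X$. The divisor $L$ remains nef. We use three standard facts.

**(A1)** If $K+B$ is nef, then the different along a coefficient-one component of $B$ that survives a contraction can only increase. This follows from the negativity lemma.

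**(A2)** Let $d_x$, $q_x$, $\delta_x$ be the coefficients at $x\in\tilde C_j$ of the different, of $(C-C_j)|_{\tilde C_j}$ and of $\Delta|_{\tilde C_j}$. If $(X',C_j)$ is plt at the image of $x$, then $X'$ has a cyclic quotient singularity of some order $n\ge1$ there, and
$$d_x=1-\tfrac1n+q_x+\delta_x,\qquad nq_x\in\mathbb Z.$$
Otherwise $d_x\ge1+q_x$. See [K+92, Ch. 16] and [Kol13, Sect. 3.3].

**(A3)** On a $\mathbb Q$-factorial lc surface pair, the coefficients of the boundary components through a point add up to at most two [K+92, 18.22].

We call $x$ a *puncture* if $d_x\ge1$. By (A2), every point where $C_j$ meets another $C_i$ is a puncture, and $d_x\ge q_x$.

**Lemma 2.2.** *Suppose $C_j$ survives on $X'$ and has $\nu$ punctures there. Then $LC_j\ge\epsilon_\nu$. If a reduced divisor $D\le C-C_j$ meets $\tilde C_j$ in $r$ points, then $LC_j\ge c\,DC_j$, where one can take*
$$c=\tfrac16\ \text{always},\qquad c=\tfrac14\ \text{if }\nu\ge2,\qquad c=\tfrac13\ \text{if }\nu\ge3,\qquad c=\tfrac12\ \text{if }\nu>r.$$

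*Proof.* By (A1) the different dominates $\Theta_j$. Hence $LC_j\ge\epsilon_\nu+\sum(d_x-1)$, the sum being over the punctures. For $r\ge1$ this is at least
$$\epsilon_\nu+\max(0,DC_j-r)\ge\min(1,\epsilon_\nu/r)\,DC_j.$$
Since $r\le\nu$, the claims follow. ∎

**Lemma 2.3.** *Suppose that $C_j$ survives on $X'$, that $C_j^2\le0$, and that $(L-tC)C_j\le0$ for some $0\le t<1/4$. Then:*

1. *$C_j$ has exactly one puncture $x$, and $\Theta_j$ has coefficient $6/7$ there. The image of $x$ is a smooth point of $X'$ outside $\Delta$, and $(C-C_j)C_j=q_x=1$.*
2. *$t\ge1/6$, and $t\ge1/5$ if $C_j^2<0$.*

*Proof.* Put $q=(C-C_j)C_j$. Then $0<LC_j\le tq$. By Lemma 2.2 there is exactly one puncture $x$, and
$$\tfrac16+d_x-1\le LC_j<q_x/4 .$$
This excludes $d_x\ge 1+q_x$. Writing $q_x=k/n$, we get $\frac16+\frac{k-1}n+\delta_x<\frac k{4n}$. Thus $k=n=1$ and $\delta_x<1/12$, so $\delta_x=0$.

Now $1/6\le LC_j\le t<1/4$. Hence $\Theta_j$ has type $(2,3,7)$ with coefficient $6/7$ at $x$. Away from $x$ the different exceeds $\Theta_j$ by less than $1/12$. So $X'$ has at most two singular points on $C_j$, of orders at most $2$ and $3$, and $6C_j^2\in\mathbb Z$. If $C_j^2<0$, then $\frac16\le t(1+C_j^2)\le\frac56t$. ∎

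### 2.3. Lowering the boundary

Let $S$ be a sum of some of the $C_j$. The *$S$-program* is the $(L-S)$-MMP with scaling of $S$. We let the *time* $t$ grow from $0$. Whenever $L-tS$ is about to lose nefness, we contract an extremal ray on which $L-tS$ is zero and $S$ is positive. The program ends at time $\tau_S=1$, or at a time $\tau_S<1$ with a Mori fibre space on whose fibres $L-\tau_SS$ is trivial. The divisor $L-tS$ is big for $t<\tau_S$ and pseudo-effective for $t=\tau_S$.

A *state* $(X',t)$ is a surface of the program together with a time at which it is present. In a state we write $P=L-tS$. The pair $(X',\Delta+C-tS)$ is lc and $P$ is nef. The pull-back of $P$ to $X$ is the positive part of the Zariski decomposition of $L-tS$, and it depends continuously on $t$. The negative part is exceptional over $X'$. We record three properties.

**(P1)** For $t<1/3$ no three $C_j$ have a common point, by (A3). Since $\epsilon_\nu\ge(2\nu-1)/6$, a connected sum $A$ of $k\ge2$ of the $C_j$ then satisfies
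$$42\,LA\ge21k-28\ge7k.$$

**(P2)** A curve $C_j$ that meets no other $C_i$ cannot be the next one contracted. By Lemma 2.3, no $C_j$ is contracted before time $1/5$ if $S=C$. By Lemma 2.2, none is contracted before time $1/6$ for any $S$.

**(P3)** Let $0\le D\le D'$ be supported on $C$, with $L-D'$ pseudo-effective. By minimality of negative parts, a curve outside $C$ that lies in the negative part of $L-D$ also lies in that of $L-D'$.

The number $LS$ does not decrease along the program. For a state $(X',t)$ let $\mu$ be its integral over the times from $0$ to $t$.

**Lemma 2.4.** *Let $(X',t)$ be a state and $t\le\sigma\le\tau_S$. Then:*

1. *$v=\mu+LP$.*
2. *$v\ge\mu+(\sigma-t)LS$ and $v\ge\mu+\sigma PS$.*
3. *If $S=A+B$ with $A,B$ disjoint and non-zero, then $PA>0$, $PB>0$ and $PS\ge2\sqrt{LA\cdot LB}$.*
4. *If $S=A+B$ with $A,B$ disjoint and $B^2\le0$, then $v\ge\mu+(\sigma-t)LA+\sigma LB$.*

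*Proof.* The function $LP$ is continuous in $t$, with derivative $-LS$. This gives (1). Since $M=L-\sigma S$ is pseudo-effective, $LM\ge0$ and $PM\ge0$, which gives (2).

For (3) we may assume $t>0$. We have $P\not\equiv0$, because otherwise $S$ would be nef and big, hence connected. Put $\alpha=PA$ and $\beta=PB$, so that $tA^2=LA-\alpha$ and $tB^2=LB-\beta$. The Hodge index theorem gives $\alpha,\beta>0$ and $(\beta A-\alpha B)^2\le0$. The latter means
$$\alpha\beta(\alpha+\beta)\ge\beta^2LA+\alpha^2LB\ge2\alpha\beta\sqrt{LA\cdot LB}.$$

In (4) the divisor $L-tB=P+tA$ is nef, since it has the same degree as $L$ on the components of $A$. So $LM\ge tBM\ge tLB$. Now use $LP=LM+(\sigma-t)LS$. ∎

## 3. The number of boundary components

**Theorem 3.1.** *Every admissible pair satisfies $v\ge(m-2)/21$.*

We may assume $m\ge3$. Put $\tau=\tau_C$. We first treat small $\tau$, then $m=3$, and finally argue by induction on $m$.

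### 3.1. Small thresholds

**Proposition 3.2.** *Assume $\tau<1/4$, and let $X^*$ be the Mori fibre space at the end of the $C$-program. Then $v\ge(m-2)/21$, except possibly in the following situation:*

$(*)$ *$m=3$, the surface $X^*$ has Picard number one, and all three curves survive on $X^*$ and satisfy $LC_j\le2\tau LC$ there. In particular $\tau\ge1/6$.*

*Proof.* Call $C_j$ *active* if it survives on $X^*$ and is ample over the base, and *passive* otherwise. Let $a\ge1$ be the number of active curves and put $k=m-a$.

*Step 1: passive curves.* Let $C_j$ be passive. If it survives, it supports a fibre, and we put $X_j=X^*$. Otherwise let $X_j$ be obtained from $X$ by contracting all exceptional curves of $X\to X^*$ except $C_j$. This contraction exists because $X^*$ has rational singularities. In both cases $C_j^2\le0$ and $(L-\tau C)C_j\le0$ on $X_j$. By Lemma 2.3, $C_j$ meets exactly one other curve $C_i$ on $X_j$. We say that $C_j$ is *attached* to $C_i$.

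The curve $C_i$ is active. This is clear if $C_j$ supports a fibre. Otherwise the image of $C_j$ in $X^*$ gives a puncture of $C_i$ that lies on no other component of $C$. By Lemma 2.3 a passive curve has no such puncture.

If $X^*$ has Picard number one, then $L\equiv\tau C$ on $X^*$. With $\rho_i=LC_i/LC$ we get
$$\tau\,C_iC_j=\rho_j\,LC_i,\qquad\tau\,(C-C_i)C_i=(1-\rho_i)\,LC_i.\tag{3.1}$$
If $X^*$ is fibred over a curve with general fibre $F$, then $(1-\tau)CF\le2$, so $a\le CF\le2$.

*Step 2: $a\ge3$.* Here the Picard number is one, so the active curves meet pairwise. If $a\ge4$, each of them has at least three punctures by (P1). Choose one with $\rho_i\le1/4$. Then (3.1) and Lemma 2.2 give $\tau\ge1/4$, a contradiction.

If $a=3$, Lemma 2.2 gives $LC_i\ge\frac12C_iC_j$ for $i\ne j$, so all $\rho_j\le2\tau$. If a passive curve were attached to $C_i$, we would also have $LC_i\ge\frac12(C-C_i)C_i$, that is, $1-\rho_i\le2\tau$. This is impossible, so we are in situation $(*)$.

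*Step 3: $a\le2$.* There is a passive curve, so $\tau\ge1/6$. Let $S$ be the sum of the active curves; then $\tau_S\ge\tau$. Take a state $(X',t)$ of the $S$-program with $1/7<t<1/6$, where $t$ is not the time of a contraction. By (P2) and (P3), $X'$ maps to each $X_j$.

Every passive $C_j$ meets $S$ on $X'$. Otherwise the different of $\Delta+C-C_j-tS$ on $\tilde C_j$ would dominate $\Theta_j$ on $X'$, and by (A1) also on $X_j$. But there its coefficient at the puncture is $1-t<6/7$.

Thus, if $k_i$ curves are attached to $C_i$, then $C_i$ has at least $k_i$ punctures on $X'$ by (P1). Let $w\ge0$ be the value of $L(L-\tau C)$ on $X^*$. Its value on $X'$ is at least $w$. We insert
$$P=(\tau-t)S+\tau(C-S)+(L-\tau C)$$
into Lemma 2.4(1) and let $t$ tend to $1/7$. This gives
$$42v\ge\frac a7+(42\tau-6)\sum_{C_i\text{ active}}\epsilon_{k_i}+7\tau k+42w.\tag{3.2}$$

If $a=1$, the right hand side is at least $(k-2)+\frac76k\ge2(m-2)$.

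Let $a=2$, with active curves $C_1,C_2$. We need $42v\ge2k$. A fibre would meet both active curves, so all passive curves are contracted, and $\tau\ge1/5$ by Lemma 2.3. We have $\epsilon_1=\frac14-\frac1{12}$ and $\epsilon_\nu\ge\nu/4$ for $\nu\ne1$. Unless $k_1=k_2=1$, it follows that
$$42v\ge\tfrac27+\tfrac{12}5\left(\tfrac k4-\tfrac1{12}\right)+\tfrac75k>2k.$$

Finally let $k_1=k_2=1$. On $X^*$ we have $LC_i\ge\max(\frac16,\frac12C_1C_2)$ for $i=1,2$. Picard number one is impossible, since (3.1) would give $\rho_1+\rho_2\le4\tau<1$. So $C_1F=C_2F=1$ and $(C_1-C_2)^2\le0$. Hence $C^2\le4C_1C_2\le4LC$. Since $(L-\tau C)^2=0$, we get
$$w=\tau(LC-\tau C^2)\ge\tau(1-4\tau)/3.$$
Now (3.2) gives $42v\ge42\tau-56\tau^2-\frac{12}7$, which exceeds $4$ on $[\frac15,\frac14]$. ∎

### 3.2. Three curves

**Proposition 3.3.** *If $m=3$, then $42v\ge2$.*

*Proof.* By Proposition 3.2 we may assume that $\tau\ge3/14$ or that $(*)$ holds. In the $C$-program let $t_1$ be the first time at which two of the curves meet, with $t_1=\infty$ if they never do. We always have $42\mu\ge3t$. Consider a state with $t<1/3$ in which all three curves survive. By (P1) and Lemma 2.4,
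$$42v\ge42\mu+\begin{cases}7\tau&\text{if $C$ has two connected components,}\\35(\tau-t)&\text{if $C$ is connected.}\end{cases}\tag{3.3}$$
In the first line we used $42\,PC\ge2\sqrt{14}>7$.

*Case 1: $t_1\ge\min(\tau,1/3)$.* Take the first state at time $t=\min(\tau,1/3)$. The curves are disjoint, so $PC_j>0$ for all $j$ by Lemma 2.4(3). If $\tau<1/3$, the Mori fibre space is therefore a fibration with three horizontal curves, which contradicts $(1-\tau)CF\le2$. So $t=1/3$.

We claim that $PC\ge3/42$. This is clear if $C^2\le0$. Otherwise we may assume $C_1^2>0$. Then $B=C_2+C_3$ satisfies $-C_1^2<B^2\le0$, and $PB\ge2/42$. The Hodge index theorem gives $(PB)^2C_1^2+(PC_1)^2B^2\le0$. So $PC_1\ge PB$, and the claim follows. Lemma 2.4(2) now gives $42v\ge1+1$.

*Case 2: $t_1<\min(\tau,1/3)$ and $\tau\ge3/14$.* If $t_1\ge1/6$, take the state just after the first meeting. By (P1), $C$ has two connected components there. If $t_1<1/6$, take a state at time $1/6$. In both cases (3.3) gives
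$$42v\ge\tfrac12+\min\left(7\tau,\,35(\tau-\tfrac16)\right)\ge2.$$

*Case 3: $(*)$ holds and $1/6\le\tau<3/14$.* Suppose first that $t_1\le\frac7{12}\tau$. At time $t=\frac45\tau$ we have $42\mu\ge3t_1+15(t-t_1)\ge5\tau$. So (3.3) gives $42v\ge12\tau\ge2$.

Now suppose $t_1>\frac7{12}\tau$. Put $I=\sum_{i<j}C_iC_j$, and let $e$ be the value of $LC$ on $X^*$. There each curve has at least two punctures, so $e\ge3/2$. Moreover $C^2=e/\tau$, and $2I\ge(1-2\tau)e/\tau$ by (3.1).

By (P1), each contracted curve $E$ meets at most two of the $C_j$, say $C_i$ and $C_j$. Its contraction raises $C^2$ by $(C_iE+C_jE)^2/|E^2|$ and $I$ by $(C_iE)(C_jE)/|E^2|$. Thus $C^2-4I$ never decreases. In the state just before the first meeting we therefore have $C^2\le-(1-4\tau)e/\tau$. Lemma 2.4(2) yields
$$42v\ge3t_1+3\tau+63(1-4\tau)t_1\ge\tau\left(\tfrac{83}2-147\tau\right).$$
This function is concave, with values $17/6$ at $1/6$ and $15/7$ at $3/14$. ∎

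### 3.3. Proof of Theorem 3.1

Let $m\ge4$, and assume the theorem for $m-1$ curves. Suppose that $42v<2(m-2)$. Then $\tau\ge1/4$ by Proposition 3.2. Put
$$t_0=\tfrac3{16}\quad(m=4),\qquad t_0=\tfrac16\quad(5\le m\le8),\qquad t_0=\tfrac17\quad(m\ge9).$$

**Claim.** *At time $t_0$ of the $C$-program every $C_j$ meets another $C_i$.*

*Proof of the Claim.* Fix $j$ and run the $C_j$-program. It never contracts $C_j$. For $i\ne j$, the different of $\Delta+C-C_i-tC_j$ on $\tilde C_i$ varies continuously with $t$, because each contraction is crepant at its time. Let $T\le\tau_{C_j}$ be the largest time up to which all these differents dominate the $\Theta_i$.

Up to time $T$ we have $PC_i\ge1/42$, so no $C_i$ is contracted. If $\tau_{C_j}<1$, then $T<\tau_{C_j}$. Indeed, otherwise the Mori fibre space would be a fibration with $m-1\ge3$ horizontal curves of coefficient one.

Put $V(t)=42P^2$ and $\phi(t)=42PC_j$. Then $V'=-2\phi$ and $\phi(0)\ge1$. The function $\phi$ is concave, because $C_j^2$ does not decrease. While $P$ is big, the Hodge index theorem gives
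$$42C_j^2\le\phi^2/V,\qquad 42LC_j\le\phi+t\phi^2/V.\tag{3.4}$$

Suppose that $t\le T$, that $P$ is big, and that $t\le11/12$ or $t=1$. Moving $(1-t)C_j$ into $\Delta$, we obtain an admissible pair with $m-1$ curves. Induction and concavity give
$$V(t)\ge2(m-3),\qquad t(1+\phi(t))\le V(0)-V(t)<2.\tag{3.5}$$

*Step 1: $T\le11/12$.* Suppose not. Then $\phi(11/12)<13/11$ by (3.5). By concavity $\phi<4/3$ on $[11/12,T]$, so $V(T)\ge16/9$. Now (3.4) shows $42LC_j<7$ in every state at time $T$. Hence $C_j$ has no puncture and meets no $C_i$. If $T<1$, the differents on the $\tilde C_i$ would stay constant slightly beyond $T$. So $T=1$.

Now (3.5) gives $\phi(1)<1$ and $V(1)\ge2$. As $C_j^2=LC_j-PC_j$ at time $1$, we obtain from (3.4)
$$0<42C_j^2<\tfrac12,\qquad 42LC_j<\tfrac32 .$$
By the second inequality $\Theta_j$ has type $(2,3,7)$, and the different exceeds it by less than $1/84$. By (A2) there are at most three singular points on $C_j$, of orders at most $2$, $3$ and $7$. So the denominator of $C_j^2$ is at most $42$, contradicting the first inequality.

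*Step 2: the last state $(X',T)$ at time $T$.* By maximality of $T$, the curve $C_j$ meets some $C_i$ at a point where the different of $\Delta+C-C_i-TC_j$ has coefficient at most $6/7$. In particular $LC_j\ge1/6$. From (3.4) and (3.5) we get
$$7T\le42T\,LC_j<(2-T)+\frac{(2-T)^2}{2(m-3)}.\tag{3.6}$$
This forces $T<3/7$.

By (A2) the point is a cyclic quotient singularity of some order $n$. Let $k/n$ be the local intersection number of $C_i$ and $C_j$. Then $k(1-T)\le1-n/7$. Hence $k=1$, $T\ge n/7$ and $n\le2$.

Let $v'$ be the value of $L^2$ on $X'$. By Lemma 2.4(1), $v'-v=T\,LC_j-\mu$, and $42\mu\ge T$. So (3.6) gives
$$42(v'-v)<2-\frac{2n}7+\frac{(2-n/7)^2}{2(m-3)}.\tag{3.7}$$

*Step 3: comparison of the two programs.* Suppose that $C_i$ and $C_j$ are disjoint in a state of the $C$-program at time $t_0$. Run an $(L-t_0(C_i+C_j))$-MMP on $X$ over $X'$, with result $h\colon Y\to X'$. By (P3), $C_i$ and $C_j$ are disjoint on $Y$. Write
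$$h^*L=L+G,\qquad h^*C_i=C_i+G_i,\qquad h^*C_j=C_j+G_j.$$
The negativity lemma gives $G\ge t_0(G_i+G_j)$. The divisor $-(G_i+G_j)$ is $h$-nef, and the intersection form is negative definite on exceptional divisors. Therefore
$$v'-v\ge-G^2\ge-t_0^2(G_i+G_j)^2\ge-4t_0^2\,G_iG_j\ge4t_0^2/n.$$
The last step holds because $-G_iG_j$ is the intersection number of $C_i$ and $C_j$ on $X'$. Together with (3.7) this gives, for both $n=1$ and $n=2$,
$$t_0^2<\frac1{4116}\left(70+\frac{72}{m-3}\right).$$
The right hand side is $\frac{142}{4116}<\frac9{256}$ for $m=4$. It is at most $\frac{106}{4116}<\frac1{36}$ for $m\ge5$, and at most $\frac{82}{4116}<\frac1{49}$ for $m\ge9$. This contradiction proves the Claim.

Now take a state of the $C$-program at time $t=\max(t_0,1/6)$. By (P2) all curves survive, and by the Claim every connected component of $C$ contains at least two of them. At most one component has positive square. So we can choose a component $A$, consisting of $k$ curves, with $(C-A)^2\le0$. By (P1) and Lemma 2.4(4) with $\sigma=1/4$,
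$$42v\ge42\mu+(\tfrac14-t)(21k-28)+\tfrac74(m-k).$$

For $m=4$ we have $42\mu\ge3/4$, and the bound is at least $6-\frac7{16}k>4$.

For $m\ge5$ the bound equals $42\mu+\frac74m-\frac73$. If $m\le8$ we use $42\mu\ge m/6$. If $m\ge9$, the Claim gives $42\mu\ge\frac m7+7m(\frac16-\frac17)>\frac m4$. In both cases $42v>2(m-2)$, a contradiction. ∎

## 4. The Euler characteristic inequality

**Theorem 4.1.** *Every stable log surface satisfies*
$$\chi(\mathcal O_X)+\chi(\mathcal O_X(-\lfloor\Delta\rfloor))\ge-21(K_X+\Delta)^2.$$

We first treat the pieces.

**Proposition 4.2.** *Let a normal stable log surface $X$ of volume $v$ have $r$ rational boundary components of coefficient one. Then $42v\ge2r-4\chi(\mathcal O_X)$.*

*Proof.* If $\chi(\mathcal O_X)\ge1$, this follows from Theorem 3.1.

If $\chi(\mathcal O_X)=0$, then $\mathrm{Pic}^0(X)$ is a non-zero abelian variety. So $X$ has connected étale covers of arbitrarily large degree $d$. Every rational curve splits completely in such a cover, and Theorem 3.1 gives $21dv\ge dr-2$. Now let $d\to\infty$.

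Let $\chi(\mathcal O_X)<0$. A $\mathbb Q$-factorial dlt modification is then ruled over a curve $B$ of genus $g\ge1-\chi(\mathcal O_X)$. A general fibre $F$ satisfies $LF\ge1/42$, because the coefficients are standard. Let $S$ be the sum of the $r$ rational components. All rational curves are vertical, so $SF=0$, and the $S$-program runs over $B$ up to time $1$. In the final state $PS=LS-S^2\ge r/42$. Hence
$$v=\mu+PS+P^2\ge\tfrac{2r}{42}+P^2.$$

For lc pairs, direct images of relative log pluricanonical sheaves are weakly positive [Fuj17, Thm. 1.1]. Since $PF>0$, the divisor $M=P-(2g-2)F$ is therefore pseudo-effective. It is non-negative on vertical curves. For a horizontal curve $H$ with $H^2<0$, adjunction and the Hurwitz formula give
$$MH\ge(K+H)H-(2g-2)FH\ge0.$$
So $M$ is nef, and $P^2\ge2(2g-2)MF\ge(4g-4)/42$. ∎

*Proof of Theorem 4.1.* Let $D$ be the non-normal locus of $X$, and let $\tilde{\bar D}\to\tilde D$ be the double cover between the normalisations of $\bar D$ and $D$. Let $r_D$ and $r_\Delta$ be the numbers of rational components of $\bar D$ and $\lfloor\Delta\rfloor$.

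Since $X$ is $S_2$, the sheaf $\mathcal O_{\bar X}/\mathcal O_X=\mathcal O_{\bar D}/\mathcal O_D$ has no non-zero sections supported at points. It thus embeds into $\mathcal O_{\tilde{\bar D}}/\mathcal O_{\tilde D}$ with cokernel of finite length. By the Hurwitz formula,
$$\chi(\mathcal O_{\bar X})-\chi(\mathcal O_X)\le\chi(\mathcal O_{\tilde{\bar D}})-\chi(\mathcal O_{\tilde D})\le\tfrac12\chi(\mathcal O_{\tilde{\bar D}})\le\tfrac12r_D.$$
Also $\chi(\mathcal O_{\lfloor\Delta\rfloor})\le r_\Delta$. Summing Proposition 4.2 over the pieces, we get
$$42(K_X+\Delta)^2\ge2r_D+2r_\Delta-4\chi(\mathcal O_{\bar X})\ge2\chi(\mathcal O_{\lfloor\Delta\rfloor})-4\chi(\mathcal O_X).$$
This is the assertion. ∎

## 5. Noether inequality

**Theorem 5.1.** *Every stable log surface satisfies $42(K_X+\Delta)^2\ge3p_g(X,\Delta)-4$.*

### 5.1. Normal pairs with positive geometric genus

Let $(X,\Delta+C)$ be a normal stable log surface with $\lfloor\Delta\rfloor=0$ and $C=C_1+\dots+C_m$. Let $v=L^2$ be its volume, and put $p=h^0(K_X+C)$.

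**Lemma 5.2.** *Let $0\ne\omega\in H^0(K_X+C)$. Then $v\ge(m-2)/4$. If $m\ge1$ and $\omega$ has no pole along $C_1$, then also $42v\ge2m-1$.*

*Proof.* The divisor $G=\operatorname{div}\omega+C+\Delta$ is effective and $\mathbb Q$-linearly equivalent to $L$. If $\omega$ has no pole along $C_1$, then $v=LG\ge LC_1\ge1/42$. So we may assume $m\ge2$.

Let $f\colon Y\to X$ be the minimal resolution, and write $f^*L=K_Y+B$ with $B\ge0$. For a curve $E\subset Y$ let $1-a_E$ and $g_E$ be its coefficients in $B$ and $f^*G$. Then $a_E+g_E=\operatorname{ord}_E\omega+1$ is an integer.

The support of $f^*G$ is connected and meets each $C_j$. Choose a spanning tree of its dual graph. Join each $C_j$ that is not yet a vertex to one component that it meets. Let $\mathcal T$ be the smallest subtree containing all $C_j$. Its leaves are among the $C_j$, and its inner vertices have $g_E>0$.

Put $A=\sum_{E\in\mathcal T}a_EE$ and $N=f^*L+A$. All curves of $\mathcal T$ have coefficient one in $B+A$. By adjunction, a vertex $E$ of valence $\nu$ satisfies $NE\ge\nu-2$. If $E=C_j$, then even $NE\ge\epsilon_\nu$, since the different dominates both $\Theta_j$ and an effective integral divisor of degree $\nu$. Hence $N$ is nef, and $A$ is $f$-nef.

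The non-zero coefficients of $\Delta$ are at least $1/2$, so $f_*A\le G$. The negativity lemma gives $A\le f^*G$. For inner vertices it follows that $g_E\ge\frac12(a_E+g_E)\ge\frac12$, and $g_E\ge1$ if $E=C_j$.

Let $\mathcal T$ have $\ell$ leaves. The sum of $\nu-2$ over the inner vertices is $\ell-2$, and $\epsilon_\nu\ge\frac12(\nu-2)+\frac12$ for $\nu\ge2$. Therefore
$$2v\ge f^*L\cdot N=f^*G\cdot N\ge\tfrac12(\ell-2)+\tfrac12(m-\ell)=\tfrac12(m-2).$$
This proves the first assertion, and the second one for $m\ge3$. For $m=2$ we have $g_{C_1}\ge1$, so $2v\ge NC_1\ge1/6$. ∎

We call the pair *exceptional* if $p=1$ and the generator of $H^0(K_X+C)$ has a pole along every $C_j$.

**Proposition 5.3.** *If the pair is not exceptional, then $42v\ge3p+2(m-2)$.*

*Proof.* For $p=0$ this is Theorem 3.1, and for $p=1$ it is Lemma 5.2. For normal pairs with standard coefficients, [Liu17, Thm. 1.1] gives $v\ge1/3$ if $p=2$, and $v\ge(3p-5)/4$ if $p\ge3$. Thus $18v\ge3p$ for $p\ge2$. Lemma 5.2 gives $8v\ge2(m-2)$, and we add the two inequalities. ∎

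### 5.2. Proof of Theorem 5.1

Let $X_1,\dots,X_s$ be the pieces, with invariants $v_i,m_i,p_i$ as above. Being connected and $S_2$, the surface $X$ is connected in codimension one. So we can choose a rooted tree whose vertices are the pieces and whose edges are double curves. We choose a non-exceptional root if there is one. The valences $d_i$ satisfy $d_i\le m_i$ and $\sum(d_i-2)=-2$.

For the root put $p_i'=p_i$. For any other piece let $p_i'$ be the dimension of the space of log canonical forms without pole along the curve joining it to its parent.

Along a double curve, the residues of a section of $\omega_X(\lfloor\Delta\rfloor)$ on the two branches add up to zero. So a section that vanishes on the parent of $X_i$ restricts to such a form on $X_i$. Restricting to the pieces one by one, parents first, we find
$$p_g(X,\Delta)\le\sum p_i'.$$

An exceptional piece other than the root has $p_i'=0$. If all pieces are exceptional, then $p_g(X,\Delta)\le1$ and there is nothing to prove. Otherwise Proposition 5.3 and Theorem 3.1 give $42v_i\ge3p_i'+2(d_i-2)$ for all $i$. The theorem follows by summing over $i$. ∎

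## 6. Examples

In the building blocks that we glue, all reduced boundary components are disjoint smooth rational curves with different of type $(2,3,7)$. Any two of these curves can be glued by the isomorphism that matches the differents.

### 6.1. Surfaces on the Noether line

Take an elliptic K3 surface with a section and a fibre of type $II^*$. This configuration also underlies the minimal examples in [Liu17]. It consists of a central $(-2)$-curve $C$ and three chains of $(-2)$-curves, of lengths $1$, $2$ and $6$. After contracting the chains,
$$C^2=-2+\tfrac12+\tfrac23+\tfrac67=\tfrac1{42}.$$
We also contract the curves disjoint from $C$. This gives a normal stable log surface $(Z,C)$ with $K_Z\sim0$, volume $1/42$ and $p_g=1$.

Two copies of $Z$ glue to a stable surface with $K_X^2=1/21$ and $p_g=2$.

For $p\ge3$ take $\mathbb P^1\times\mathbb P^1$ with boundary
$$\tfrac12H_1+\tfrac23H_2+\tfrac67H_3+F_1+\dots+F_p,$$
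where the $H_i$ and the $F_j$ are distinct fibres of the two rulings. This pair has volume $(p-2)/21$ and $p_g=0$. In particular, Theorem 3.1 is sharp for all $m\ge3$.

Glue a copy of $Z$ to each $F_j$. The 2-form on each copy has no residue, so it extends by zero to the whole surface. We obtain
$$p_g(X,\Delta)=p,\qquad(K_X+\Delta)^2=\frac p{42}+\frac{p-2}{21}=\frac{3p-4}{42}.$$

### 6.2. Equality for the Euler characteristic

Let $B$ be a smooth curve of genus $g$, and let $2g-2+n>0$. On $\mathbb P^1\times B$ take three constant sections with coefficients $\frac12,\frac23,\frac67$ and $n$ fibres with coefficient one. The volume is $(2g-2+n)/21$, and the left hand side in Theorem 4.1 equals $2-2g-n$.

### 6.3. Surfaces without boundary

We construct a piece with reduced boundary from four lines in the plane, following the method of Alexeev and Liu [AL19].

Let $C_1,C_2,C_3,\ell$ be general lines. For $i=1,2$ perform the weighted blow-up of $C_i\cap\ell$ along whose exceptional curve $C_i$ and $\ell$ vanish to orders $1$ and $2$. This creates an $A_1$-point on each of $C_1$ and $C_2$. Moreover $\ell^2=-3$ and $5K+4C+3\ell\equiv0$. Contracting $\ell$ creates a point of order $3$ on $C_3$, and then $K+C\equiv\frac15C$.

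Next we extract four toric divisors over the nodes of $C$, and we do not add them to the boundary. Put $L=K+C$ on the new surface. The weights in the table are the vanishing orders of the two branches, and the last column is a toric computation.

| divisor | centre | weights | $L\cdot E_i$ |
|---|---|---|---|
| $E_1$ | $C_1\cap C_3$ | $(2,3)$ | $1/6$ |
| $E_2$ | $C_1\cap C_2$ | $(3,7)$ | $1/21$ |
| $E_3$ | $C_2\cap C_3$ | $(8,7)$ | $1/105$ |
| $E_4$ | $C_2\cap C_3$ | $(7,8)$ | $1/105$ |

The resulting pair is plt, and each $C_j$ has different of type $(2,3,7)$. We have
$$L\equiv\tfrac15C+E_2+2E_3+2E_4 .$$
Since $L$ is positive on every component of this divisor, it is nef, and
$$L^2=\tfrac1{70}+\tfrac1{21}+\tfrac4{105}=\tfrac1{10}.$$
Let $(W,C)$ be the log canonical model. It is rational and plt, with the same differents. By Lemma 5.2 it has $p_g=0$.

Take a trivalent tree with $p$ leaves. Glue copies of $W$ at its $p-2$ inner vertices and copies of $Z$ at its leaves. This gives a stable surface with
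$$p_g(X)=p,\qquad K_X^2=\frac p{42}+\frac{p-2}{10}=\frac{13p-21}{105}.$$

Finally, glue $2n$ copies of $W$ along a connected trivalent graph. Then $K_X^2=n/5$ and $\chi(\mathcal O_X)=2n-3n=-5K_X^2$. So the inequality $\chi(\mathcal O_X)\ge-K_X^2$ of [LR16] fails for higher index. The best constant $c$ such that $\chi(\mathcal O_X)\ge-cK_X^2$ for all stable surfaces lies between $5$ and $21/2$.
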